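\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{notation}{Notation}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Long-time behavior of Hele-Shaw flow in random media\\
by comparison with a Newtonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Po\v z\'ar's theorem on the exterior Hele-Shaw
problem in a stationary ergodic medium in dimensions $n\geq2$: the rescaled
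solution converges to the self-similar solution with a point source, and the
rescaled free boundary converges to a sphere. The maximum principle compares
the time integral of the solution with an explicit potential, built from the
medium and the equilibrium measure of the source. Monotonicity in time and
quadratic nondegeneracy then give the two conclusions.
\end{abstract}

\section{Introduction}

Let $n\geq2$. We are given a source $K\subset\Rn$, the closure of a nonempty
bounded open set with smooth boundary, and a bounded open set $\Om_0\supset K$,
also with smooth boundary. The pressure $v(x,t)\geq0$ of a fluid that is
injected through $K$ and initially fills $\Om_0$ is governed by
\begin{equation}
\label{HS}\tag{HS}
\left\{
\begin{aligned}
-\Delta v&=0&&\text{in }\set{v>0}\setminus K,\\
v&=1&&\text{on }K,\\
v_t&=g(x,\omega)\abs{Dv}^2&&\text{on }\partial\set{v>0},\\
v(\cdot,0)&=v_0.
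\end{aligned}
\right.
\end{equation}
The continuous function $v_0$ equals $1$ on $K$, is harmonic in
$\Om_0\setminus K$ and vanishes outside $\Om_0$.

The coefficient $g$ is a random field, continuous in $x$, with
$0<m\leq g\leq M$ for constants $m$ and $M$. It is stationary ergodic:
$g(x+y,\omega)=g(y,\theta_x\omega)$ for an ergodic measure preserving action
$(\theta_x)_{x\in\Rn}$ on the probability space. Set
$L=\langle1/g\rangle=\mathbb E[1/g(0,\cdot)]$. The ergodic theorem
\cite[Theorem 7.2]{JKO} states that, for almost every $\omega$, the functions
$1/g(R\,\cdot,\omega)$ converge to $L$ weakly in $L^2_{\rm loc}$ as
$R\to\infty$. Since they are uniformly bounded,
\begin{equation}
\label{ergodic}
\int_{\Rn}\frac{\psi(x)}{g(Rx,\omega)}\,dx\to L\int_{\Rn}\psi(x)\,dx
\qquad\text{for all }\psi\in L^1(\Rn).
\end{equation}

For constant $g$, the behavior of \eqref{HS} as $t\to\infty$ was found by
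Quir\'os and V\'azquez \cite{QV}. Kim and Mellet \cite{KM} homogenized the
problem in random media with the source held fixed. Po\v z\'ar
\cite[Theorem 7.1]{P} then determined the long-time behavior in random media.
After a rescaling that shrinks $K$ to the origin, the solution and its free
boundary converge to those of the self-similar flow with a point source and
the velocity law $v_t=L^{-1}\abs{Dv}^2$. We reprove this result, for all
$n\geq2$ and under the same hypotheses, as Theorem~\ref{th:main}.

The proof in \cite{P} bounds the solution by radial flows and identifies the
singularity at the origin through a near-field limit. It then extracts a limit
of the time integrals $u=\int_0^tv\,ds$ by compactness, and characterizes this
limit by a uniqueness theorem for a singular obstacle problem. Finally it
returns to $v$ by means of half-relaxed limits and Harnack's inequality.
Po\v z\'ar and Vu \cite{PV1,PV2} extended this approach to the Stefan problem.

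None of these steps is needed below. The time integral of the limit profile is
the potential of a point mass minus an equal mass spread uniformly over a ball.
We replace the point mass by a multiple of the equilibrium measure of $K$, and
the uniform density by the actual density $1/g$, keeping the two masses equal.
The resulting potential converges to the original one by \eqref{ergodic}. It
also solves the same Poisson equation as $u$ in the ball, and is almost
constant on $K$. Hence the maximum principle compares it with $u$ directly.
Since $u$ is convex in time, its convergence can be differentiated, and this
gives the convergence of $v$. From the theory of \eqref{HS} we use only the
well-posedness results recalled in Section~\ref{sec:solutions}, on which
\cite{P} relies as well.

The individual devices have precedents. Describing Hele-Shaw flow by
potentials is classical \cite{Sakai}. The two-sided comparison in
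Lemma~\ref{lem:comparison} is in the spirit of the treatment of the divisible
sandpile by Levine and Peres \cite{LP}; see Bou-Rabee \cite{BR} for a random
version of that model. Locating a free boundary from a uniform estimate and
nondegeneracy goes back to Caffarelli (see \cite{C}), and is combined with a
corrector by Abedin and Feldman \cite{AF}. The differentiation step is the usual
argument for convex functions \cite[Theorem 25.7]{Rock}. Our contribution is
the choice of the potential \eqref{phi}, which accounts for the shrinking source
and the random medium at once, and the short proof that results.

Section~\ref{sec:solutions} recalls the two notions of solution, and
Section~\ref{sec:rescaling} describes the rescaling and the limit profile. The
potential is constructed in Section~\ref{sec:potential}. We deduce the
convergence of the weak solutions in Section~\ref{sec:u} and the main theorem
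in Section~\ref{sec:v}.

\section{Weak and viscosity solutions}
\label{sec:solutions}

\begin{notation}
From now on $\omega$ is a fixed realization satisfying \eqref{ergodic}, and we
suppress it. For $w\geq0$ we write $\Om(w)=\set{(x,t):w(x,t)>0}$ and
$\Om_t(w)=\set{x:w(x,t)>0}$, and $\Gamma(w)$ is the boundary of $\Om(w)$ in
$\Rn\times[0,\infty)$. The open ball $B_r(x)$ is empty if $r\leq0$, and
$B_r=B_r(0)$. Laplacians are taken in the sense of distributions.
\end{notation}

Components of $\Om_0$ that do not meet $K$ have no effect on $v_0$, so we
assume that there are none. Let $f=g^{-1}\chi_{\Rn\setminus\Om_0}$. The
\emph{weak solution} of Elliott and Janovsk\'y \cite{EJ} is the function $u$
such that $u(\cdot,t)$ minimizes $\int\frac12\abs{Dw}^2+fw\,dx$ among all
nonnegative $w\in H^1(\Rn)$ equal to $t$ on $K$. By the standard theory of the
obstacle problem \cite{Rod,KM}, $u(\cdot,t)$ is continuous, has compact support,
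and satisfies
\begin{equation}
\label{obstacle}
\Delta u\leq f\quad\text{in }\Rn\setminus K,\qquad
\Delta u=f\quad\text{in }\Om_t(u)\setminus K.
\end{equation}

\emph{Viscosity solutions} are understood as in \cite{Kim,KM,P}. Their
definition will enter only through the next two theorems, and through its
invariance under $v\mapsto c\,v(x,ct)$, $c>0$, which changes the value on $K$
from $1$ to $c$.

\begin{theorem}[{\cite[Theorem 3.1]{KM}}]
\label{th:KM}
Problem \eqref{HS} has a viscosity solution $v$ that is nondecreasing in $t$
and satisfies $u(x,t)=\int_0^tv(x,s)\,ds$.
\end{theorem}

This solution is obtained in \cite{KM} by Perron's method in the increasing
sets $\Om_s(u)$, $s<t$, and it is the left time derivative of $u$.

\begin{theorem}[{\cite[Theorem 1.7]{Kim}}]
\label{th:Kim}
Let $v_1$ and $v_2$ be viscosity solutions with constant values $c_1<c_2$ on
$K$ and with continuous, compactly supported initial data. If
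$v_1(\cdot,0)<v_2(\cdot,0)$ on the support of $v_1(\cdot,0)$, then $v_1\leq v_2$.
\end{theorem}

We work with the solution $v$ of Theorem~\ref{th:KM}. Theorem~\ref{th:Kim} is
used once, in Section~\ref{sec:v}, to cover every viscosity solution without an
appeal to uniqueness.

\section{Rescaling and the limit profile}
\label{sec:rescaling}

\subsection{The rescaled problem}

For $\la>1$ define $R=R(\la)>1$ and $\beta=\beta(\la)$ by
\[
\la=R^2\beta,\qquad
\beta=\begin{cases}R^{n-2},&n\geq3,\\ \log R,&n=2.\end{cases}
\]
Both tend to infinity with $\la$. The rescaling of \cite{P} is
\[
v^\la(x,t)=\beta\,v(Rx,\la t),\qquad
u^\la(x,t)=R^{-2}u(Rx,\la t)=\int_0^tv^\la(x,s)\,ds.
\]
With $K^\la=K/R$ and $f^\la(x)=f(Rx)$, we obtain from \eqref{obstacle}
\begin{equation}
\label{rescaled}
\begin{gathered}
u^\la=\beta t\quad\text{on }K^\la,\qquad
\Delta u^\la\leq f^\la\quad\text{in }\Rn\setminus K^\la,\\
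\Delta u^\la=f^\la\quad\text{in }\Om_t(u^\la)\setminus K^\la.
\end{gathered}
\end{equation}
Note that $0\leq f^\la\leq1/m$, and $f^\la\geq1/M$ outside $\Om_0/R$. As
$\Om_0/R$ shrinks to a point, \eqref{ergodic} gives
\begin{equation}
\label{weak}
f^\la\rightharpoonup L\qquad\text{weakly-$*$ in }L^\infty(\Rn).
\end{equation}

\subsection{The equilibrium potential}

Let $E(x)=\abs x^{2-n}$ if $n\geq3$ and $E(x)=-\log\abs x$ if $n=2$. We write
$E(r)$ for its value on $\partial B_r$. Then $-\Delta E=\kappa\de_0$, where
$\kappa=n(n-2)\abs{B_1}$ if $n\geq3$ and $\kappa=2\pi$ if $n=2$.

Since $\partial K$ is smooth, there is a probability measure $\nu$ on $K$, the
equilibrium measure, such that $G=E*\nu$ is continuous in $\Rn$ and equal to a
constant $\gamma$ on $K$; see \cite{L}. Put
\[
C_*=1/\gamma\quad\text{if }n\geq3,\qquad C_*=1\quad\text{if }n=2.
\]
This is the constant $C_*=\lim_{\abs x\to\infty}\abs x^{n-2}P(x)$ of \cite{P}.
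There $P$ is the harmonic function outside $K$ with boundary value $1$ that
vanishes at infinity ($n\geq3$) or is bounded ($n=2$), so that $P=G/\gamma$ or
$P\equiv1$, respectively.

The rescaled potential
\[
G^\la(x)=\int_KE(x-z/R)\,d\nu(z)
\]
equals $R^{n-2}G(Rx)$ if $n\geq3$, and $G(Rx)+\log R$ if $n=2$. It is therefore
continuous in $\Rn$ and harmonic outside $K^\la$, and
\begin{equation}
\label{GonK}
G^\la=\beta/C_*+O(1)\qquad\text{on }K^\la.
\end{equation}

\subsection{The limit profile}

Define $\rho(t)$ by $L\abs{B_{\rho(t)}}=\kappa C_*t$, that is,
\[
\rho(t)=\Big(\frac{n(n-2)C_*t}{L}\Big)^{1/n}\quad\text{if }n\geq3,\qquad
\rho(t)=\Big(\frac{2C_*t}{L}\Big)^{1/2}\quad\text{if }n=2.
\]
The self-similar solution with a point source and its time integral are
\[
V(x,t)=C_*\big(E(x)-E(\rho(t))\big)_+,\qquad U(x,t)=\int_0^tV(x,s)\,ds,
\]
with $V(\cdot,0)=0$. For $x\neq0$ both are continuous, nondecreasing in $t$, and
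positive exactly when $\abs x<\rho(t)$. In particular they are uniformly
continuous on each of the sets
\[
Q_{\ve,T}=\set{(x,t):\abs x\geq\ve,\ 0\leq t\leq T},\qquad\ve,T>0.
\]
The free boundary is $\Gamma(V)=\set{(x,t):\abs x=\rho(t)}$.

By Newton's theorem, the mean of $y\mapsto E(x)-E(x-y)$ over $\partial B_r$ is
$(E(x)-E(r))_+$. Integrating over the spheres $r=\rho(s)$, $0<s<t$, and using
$\frac L\kappa\abs{B_{\rho(s)}}=C_*s$, we find
\begin{equation}
\label{U}
U(x,t)=\frac1\kappa\int_{B_{\rho(t)}}\big[E(x)-E(x-y)\big]\,L\,dy.
\end{equation}

\section{Comparison with a Newtonian potential}
\label{sec:potential}

Fix $\tau>0$ and let $B=B_{\rho(\tau)}$. In analogy with \eqref{U}, define
\begin{equation}
\label{phi}
\phi^\la_\tau(x)=\frac1\kappa\int_B\big[G^\la(x)-E(x-y)\big]\,f^\la(y)\,dy.
\end{equation}
This function is continuous in $\Rn$, and
\begin{equation}
\label{phieq}
\Delta\phi^\la_\tau=f^\la\chi_B\qquad\text{in }\Rn\setminus K^\la.
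\end{equation}

\begin{lemma}
\label{lem:phi}
As $\la\to\infty$:
\begin{enumerate}
\item $\phi^\la_\tau\to U(\cdot,\tau)$ uniformly on $\set{\abs x\geq\ve}$ for
every $\ve>0$;
\item $\sup_{K^\la}\abs{\phi^\la_\tau/\beta-\tau}\to0$;
\item there is $\ve_0>0$ such that $\phi^\la_\tau\geq1$ in $B_{\ve_0}$ for all
large $\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi^\la_\tau=q^\la G^\la-N^\la$, where
\[
q^\la=\frac1\kappa\int_Bf^\la\,dy,\qquad
N^\la(x)=\frac1\kappa\int_BE(x-y)f^\la(y)\,dy.
\]
By \eqref{weak}, $q^\la\to C_*\tau$ and
$N^\la(x)\to\frac L\kappa\int_BE(x-y)\,dy$ for every $x$. The second limit is
locally uniform, because
$\abs{DN^\la}\leq\frac1{\kappa m}\sup_x\int_B\abs{DE(x-y)}\,dy<\infty$. In
particular, $N^\la$ is bounded in $B_1$ uniformly in $\la$.

(a) We have $G^\la\to E$ locally uniformly in $\Rn\setminus\set0$, so by
\eqref{U} the convergence holds on compact subsets of $\Rn\setminus\set0$. For
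large $\abs x$ we have $U(x,\tau)=0$, while
$\abs{E(x-z/R)-E(x-y)}\leq C\abs x^{1-n}$ for $z\in K$ and $y\in B$. Hence
$\abs{\phi^\la_\tau(x)}\leq C'\abs x^{1-n}$ there, with $C'$ independent of
$\la$.

(b) This follows from \eqref{GonK}, since $q^\la\to C_*\tau$, $N^\la$ is bounded
on $K^\la$, and $\beta\to\infty$.

(c) Once $K^\la\subset B_{\ve_0}$, we have $G^\la\geq E(2\ve_0)$ in $B_{\ve_0}$.
It suffices to choose $\ve_0<1$ so that $E(2\ve_0)$ is large.
\end{proof}

\begin{lemma}
\label{lem:comparison}
Let $0<s<\tau<t$ and $\eta>0$. For all large $\la$,
\[
u^\la(\cdot,s)-\eta\leq\phi^\la_\tau\leq u^\la(\cdot,t)+\eta\qquad\text{in }\Rn.
\]
\end{lemma}

\begin{proof}
Recall that $U(\cdot,\tau)$ is nonnegative and vanishes outside $B$. By
Lemma~\ref{lem:phi}, for large $\la$,
\[
\phi^\la_\tau\geq-\eta\ \text{ in }\Rn,\qquad
\phi^\la_\tau\leq\eta\ \text{ outside }B,\qquad
\beta s\leq\phi^\la_\tau\leq\beta t\ \text{ on }K^\la.
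\]
Thus the first inequality of the lemma holds outside the bounded open set
$\Om_s(u^\la)\setminus K^\la$. Inside this set,
$\Delta u^\la(\cdot,s)=f^\la\geq\Delta\phi^\la_\tau$ by \eqref{rescaled} and
\eqref{phieq}. The second inequality holds outside the bounded open set
$B\setminus K^\la$, and inside it
$\Delta\phi^\la_\tau=f^\la\geq\Delta u^\la(\cdot,t)$. The maximum principle
gives both inequalities everywhere.
\end{proof}

\section{Uniform convergence of the weak solutions}
\label{sec:u}

\begin{theorem}
\label{th:u}
For all $\ve,T>0$, $u^\la\to U$ uniformly on $Q_{\ve,T}$ as $\la\to\infty$.
\end{theorem}

\begin{proof}
Let $0<h<t$. Lemma~\ref{lem:comparison} and Lemma~\ref{lem:phi}(a), used with
$\tau=t-h$ and with $\tau=t+h$, give
\[
U(x,t-h)-o(1)\leq u^\la(x,t)\leq U(x,t+h)+o(1)
\]
uniformly in $\abs x\geq\ve$. Letting $h\to0$, we see that
$u^\la(\cdot,t)\to U(\cdot,t)$ uniformly in $\abs x\geq\ve$ for each $t>0$. At
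$t=0$ both functions vanish. Since $u^\la$ is nondecreasing in $t$ and $U$ is
uniformly continuous on $Q_{\ve,T}$, it remains to apply this at the finitely
many points of a fine partition of $[0,T]$.
\end{proof}

\section{Convergence of the pressure and the free boundary}
\label{sec:v}

\begin{theorem}
\label{th:main}
Let $\omega$ satisfy \eqref{ergodic}, as is almost surely the case, and let $v$
be any viscosity solution of \eqref{HS}. Then, as $\la\to\infty$:
\begin{enumerate}
\item $v^\la\to V$ uniformly on $Q_{\ve,T}$ for all $\ve,T>0$. In particular,
both half-relaxed limits of $v^\la$ equal $V$ in
$(\Rn\setminus\set0)\times[0,\infty)$.
\item For all $\de,T>0$ and all large $\la$,
\begin{equation}
\label{balls}
B_{\rho(t)-\de}\subset\Om_t(v^\la)\subset B_{\rho(t)+\de}
\qquad\text{for }0\leq t\leq T.
\end{equation}
\item For all $0\leq t_1\leq t_2$, the sets
$\Gamma(v^\la)\cap\set{t_1\leq t\leq t_2}$ converge to
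$\Gamma(V)\cap\set{t_1\leq t\leq t_2}$ in the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1 and 2, $v$ is the solution of Theorem~\ref{th:KM}.

\medskip\noindent\emph{Step 1: proof of (a).}
Extend $u^\la$, $v^\la$, $U$ and $V$ by zero to $t<0$. Since $v^\la$ is
nondecreasing in time, for $h>0$ we have
\[
\frac{u^\la(x,t)-u^\la(x,t-h)}h\leq v^\la(x,t)\leq
\frac{u^\la(x,t+h)-u^\la(x,t)}h.
\]
By Theorem~\ref{th:u} the two quotients converge to those of $U$, uniformly on
$Q_{\ve,T}$. As $V$ is also nondecreasing in time,
\[
V(x,t-h)-o(1)\leq v^\la(x,t)\leq V(x,t+h)+o(1)
\qquad\text{uniformly on }Q_{\ve,T}.
\]
Now let $h\to0$ and use the uniform continuity of $V$.

\medskip\noindent\emph{Step 2: proof of (b).}
The sets $\Om_t(v^\la)$ increase with $t$, and $\rho$ is continuous and
increasing. Using a fine partition of $[0,T]$ again, it is enough to prove
\eqref{balls} for one fixed $t>0$ and arbitrary $\de>0$. (At $t=0$ the first
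inclusion is trivial, and the second is not needed.)

For the first inclusion, choose $\tau\in(0,t)$ with $\rho(\tau)>\rho(t)-\de$. By
Lemma~\ref{lem:phi}(a) and (c), there is $c>0$ such that $\phi^\la_\tau\geq c$ in
$B_{\rho(t)-\de}$ for large $\la$. Lemma~\ref{lem:comparison} with $\eta=c/2$
gives $t\,v^\la(\cdot,t)\geq u^\la(\cdot,t)>0$ in this ball.

For the second inclusion, let $r=\de/2$ and choose $s>t$ with
$\rho(s)<\rho(t)+r$. Since $U(x,s)=0$ for $\abs x\geq\rho(s)$,
Theorem~\ref{th:u} shows that for large $\la$
\begin{equation}
\label{small}
u^\la(x,s)<\frac{r^2}{2nM}\quad\text{for }\abs x\geq\rho(s),
\qquad\text{and}\qquad\Om_0/R\subset B_{\rho(s)}.
\end{equation}
For such $\la$, suppose that $v^\la(x_0,t)>0$ at a point with
$\abs{x_0}\geq\rho(t)+\de$. Then $u^\la(x_0,s)\geq(s-t)v^\la(x_0,t)>0$. The
closure of $B_r(x_0)$ lies outside $B_{\rho(s)}$, so by \eqref{rescaled} the
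function
\[
w(x)=u^\la(x,s)-\frac{\abs{x-x_0}^2}{2nM}
\]
satisfies $\Delta w=f^\la-1/M\geq0$ in $D=B_r(x_0)\cap\Om_s(u^\la)$. At each
point of $\partial D$ either $u^\la(\cdot,s)=0$ or $\abs{x-x_0}=r$. In both cases
$w\leq0$, in the second one by \eqref{small}. Since $w(x_0)>0$, this contradicts
the maximum principle.

\medskip\noindent\emph{Step 3: arbitrary viscosity solutions.}
Let $\Om_0^-$ be a thin smooth neighborhood of $K$ with closure in
$\set{v_0>0}$, and let $\Om_0^+$ be a ball containing $\overline{\Om_0}$. Denote
by $v_\pm$ the solutions of Theorem~\ref{th:KM} with these initial sets. By the
maximum principle, $v_-(\cdot,0)\leq v_0\leq v_+(\cdot,0)$, and
$v_+(\cdot,0)>0$ on $\overline{\Om_0}$. For $0<c_-<1<c_+$, Theorem~\ref{th:Kim}
therefore places any viscosity solution $v$ between $c_-v_-(x,c_-t)$ and
$c_+v_+(x,c_+t)$. After rescaling,
\[
c_-v_-^\la(x,c_-t)\leq v^\la(x,t)\leq c_+v_+^\la(x,c_+t).
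\]
Steps 1 and 2 apply to $v_\pm$ with the same $V$ and $\rho$, because these do
not depend on $\Om_0$. As $c\to1$, we have $cV(x,ct)\to V(x,t)$ and
$\rho(ct)\to\rho(t)$ uniformly on $Q_{\ve,T}$. Hence (a) and (b) hold for $v$.

\medskip\noindent\emph{Step 4: proof of (c).}
Suppose that \eqref{balls} holds with $T=t_2+1$, and let $t\in[t_1,t_2]$. Since
$\rho$ is continuous, every $(x,t)\in\Gamma(v^\la)$ satisfies
$\big|\abs x-\rho(t)\big|\leq\de$, and so lies within $\de$ of a point of
$\Gamma(V)$ at the same time $t$.

Conversely, let $\abs x=\rho(t)$. If $\rho(t)>\de$, the ray from the origin
through $x$ starts in $\Om_t(v^\la)$ and leaves it. By \eqref{balls} it meets
$\partial\Om_t(v^\la)$ within $\de$ of $x$. If $\rho(t)\leq\de$, then
$K^\la\subset\Om_t(v^\la)\subset B_{2\de}$, so $\partial\Om_t(v^\la)$ is
nonempty and lies within $3\de$ of $x$. Since
$\partial\Om_t(v^\la)\times\set t\subset\Gamma(v^\la)$, the Hausdorff distance
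in (c) is at most $3\de$ for all large $\la$.
\end{proof}

\end{document}
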